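\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=23cm,textwidth=16cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\B}{\{0,1\}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\ZERO}{\mathbf{0}}
\newcommand{\synch}{\mathrm{synch}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\en}[1]{\langle #1\rangle}
\newcommand{\claim}[2]{\par\bigskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}

\title{The optimal bound for synchronizing and-or-nets\\ without positive cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the asynchronous automaton of a Boolean network $f:\B^n\to\B^n$, the letter $i$ replaces the $i$th component of the state $x$ by $f_i(x)$. Aracena, Richard and Salinas showed that this automaton has a synchronizing word of length at most $10(\sqrt5+1)^n$ when $f$ is an and-or-net whose signed interaction digraph is strongly connected, has no positive cycles and is not a cycle. We determine the optimal bound for all large $n$: it is exactly $2^{n+1}+n-5$, and the extremal network is unique up to the symmetries of the cube. Without strong connectivity, we prove that every synchronizing and-or-net without positive cycles has a synchronizing word of length $O(2^n)$, and satisfies \v{C}ern\'y's conjecture if $n\geq 14$. We also prove a conjecture of the same authors: if the signed interaction digraph of an arbitrary Boolean network is non-trivial, strongly connected and without positive cycles, then its asynchronous attractor has at least $2n$ states.
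\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{Boolean network} (BN) with $n$ components is a map $f=(f_1,\dots,f_n)$ from $\B^n$ to itself. Its \emph{signed interaction digraph} $G$, with vertex set $[n]=\{1,\dots,n\}$, has a positive (negative) arc from $j$ to $i$ when raising $x_j$ can raise (lower) $f_i(x)$; one then calls $f$ a BN \emph{on} $G$. The network is an \emph{and-or-net} if each $f_i$ is a conjunction or a disjunction of literals.

\medskip
Updating one component at a time gives the \emph{asynchronous automaton} of $f$, in which the letter $i\in[n]$ replaces $x_i$ by $f_i(x)$. The action of a word $w$ is denoted by $f^w$, and $w$ is \emph{synchronizing} if $f^w$ is constant. We write $\synch(f)$ for the minimum length of such a word, and call $f$ \emph{synchronizing} if one exists. \v{C}ern\'y's conjecture, which goes back to \cite{C64}, predicts that $\synch(f)\leq(2^n-1)^2$ in that case; see \cite{V25} for the classes of automata where the conjecture is known.

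\medskip
The synchronization of BNs was proposed as a topic in \cite{AGRS20} and studied by Aracena, Richard and Salinas \cite{ARS23}. Their main theorem concerns a strongly connected signed digraph $G$ on $[n]$ without positive cycles. If $G$ is a cycle, then no BN on $G$ is synchronizing. If it is not, then every and-or-net $f$ on $G$ satisfies
\[
\synch(f)\leq 10(\sqrt5+1)^n\approx 10\cdot 3.24^n .
\]
They expected this to be far from optimal, and had no non-trivial lower bound. We know of no later progress on either side.

\medskip
We find the exact answer for large $n$. For $n\geq2$, the \emph{looped lock} is the and-or-net
\[
f_i(x)=\overline{x_i}\land\overline{x_n}\quad(1\leq i<n),\qquad
f_n(x)=x_1\land\dots\land x_{n-1}\land\overline{x_n}.
\]
The \emph{plain lock} is obtained by dropping the literal $\overline{x_n}$ from $f_n$. The signed interaction digraph of either lock is a bidirected star with loops, and all its cycles are negative. As in the combination lock automata of Moore \cite{M56}, the center reacts to a single combination of the leaves, so essentially all combinations have to be tried. Two BNs are \emph{equivalent} if they are conjugate by a symmetry of the cube $\B^n$.

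\begin{theorem}\label{thm:main}
Let $G$ be a strongly connected signed digraph on $[n]$ which has no positive cycles and is not a cycle, and let $f$ be an and-or-net on $G$.
\begin{enumerate}
\item For every $n$, we have $\synch(f)\leq 2n^32^n$.
\item If $n$ is large enough, then
\[
\synch(f)\leq 2^{n+1}+n-5,
\]
with equality if and only if $f$ is equivalent to the looped lock.
\end{enumerate}
\end{theorem}

The looped lock satisfies $\synch(f)=2^{n+1}+n-5$ for every $n\geq 2$. The proof also gives a gap: if $f$ is not equivalent to one of the two locks, then $\synch(f)\leq(\frac{29}{16}+o(1))2^n$.

\medskip
When $G$ has no positive cycles but is not assumed strongly connected, deciding whether all the and-or-nets on $G$ are synchronizing is coNP-hard \cite{ARS23}. Nevertheless, those that are synchronizing obey a bound of the same order as above.

\begin{theorem}\label{thm:general}
There is a constant $C$ such that every synchronizing and-or-net $f$ on a signed digraph on $[n]$ without positive cycles satisfies $\synch(f)\leq \min(C,4n^3+2)\cdot2^n$. In particular, $f$ satisfies \v{C}ern\'y's conjecture if $n\geq14$.
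\end{theorem}

The main tool of \cite{ARS23} says that, in the strongly connected case, every component can be flipped from every state. The word used there has length at most $2^{n-1}$, and $O((\frac{1+\sqrt5}{2})^n)$ for and-or-nets. Our first step is a quadratic bound, valid for all BNs. The same argument controls the \emph{attractors} of $f$, that is, the minimal non-empty sets of states closed under every letter. Without positive cycles there is only one attractor \cite{RC07}.

\begin{theorem}\label{thm:flip}
Let $G$ be a strongly connected signed digraph on $[n]$ with at least one arc and without positive cycles, and let $f$ be any BN on $G$.
\begin{enumerate}
\item For all $i\in[n]$ and $x\in\B^n$, some word $w$ of length at most $\binom n2+1$ satisfies $f^w(x)_i\neq x_i$.
\item The attractor of $f$ has at least $2n$ states.
\end{enumerate}
\end{theorem}

The second item was conjectured in \cite[Remark 1]{ARS23}, where the bound $n+1$ is proved. It is tight, since the attractor of a negative cycle has $2n$ states \cite{RMCT03}.

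\medskip
Theorem~\ref{thm:flip} comes from viewing certain updates as the firings of a marked graph \cite{CHEP71}, and counting them as Tardos did for chip-firing games \cite{T88}. Inserted in the scheme of \cite[Lemmas 7 and 9]{ARS23}, this count shows that any two states can be merged with $2n^3$ letters, which gives the first item of Theorem~\ref{thm:main}. To remove the polynomial factor, we show that a slowly synchronizing network consists of almost $n$ loops attached to a small core. We then run through the states of these loops with a Gray code, so that the average cost of a merge depends on the core only.

\medskip
Section~\ref{sec:prelim} collects definitions and simple facts. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, with Theorem~\ref{thm:flip} on the way, and Section~\ref{sec:general} proves Theorem~\ref{thm:general}. Section~\ref{sec:conclu} lists what remains open. The proofs are self-contained.

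%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our notation mostly follows \cite{ARS23}.

\subsection{Signed digraphs}

In a \emph{signed digraph} $G$ with vertex set $V$, each arc is positive or negative. Loops are allowed and count in the in-degree. Cycles are directed and have no repeated vertices; a cycle is \emph{positive} if it has an even number of negative arcs, and \emph{negative} otherwise. We abbreviate strongly connected to \emph{strong}. For $I\subseteq V$, we write $G[I]$ for the subgraph induced by $I$, and $G\setminus I=G[V\setminus I]$. A \emph{source} has in-degree zero. An \emph{initial cycle} is a cycle whose vertices all have in-degree one in $G$. Distinct initial cycles are disjoint.

\medskip
We call a signed digraph \emph{extendable} if it is a subgraph of a strong signed digraph without positive cycles. This notion plays the role that homogeneity plays in \cite{ARS23}, and it passes to all subgraphs. An extendable signed digraph is \emph{simple}, meaning that it has at most one arc from any vertex to any vertex: in a strong signed digraph, one of two parallel arcs of opposite signs lies on a positive cycle.

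\subsection{Configurations and words}

A \emph{configuration} on $V$ is an element $x$ of $\B^V$, and $x_I$ is its restriction to $I$. Sums of configurations are taken modulo two, $e_I$ is the indicator of $I$, $e_i=e_{\{i\}}$, and $\ZERO,\ONE$ are the constant configurations. Words are read from left to right, and $\en I$ denotes any word containing each letter of $I$ exactly once and no other letter.

\medskip
The \emph{value} in $x$ of an arc from $j$ to $i$ is $x_j$ if the arc is positive, and $x_j+1$ otherwise. The arc is \emph{true} if its value is $1$, \emph{false} if its value is $0$, and \emph{satisfied} if its value is $x_i$. A vertex is \emph{unstable} in $x$ if none of its in-arcs is satisfied. A cycle of satisfied arcs is positive, which gives the following.

\begin{proposition}\label{pro:sat}
Suppose that $G$ has no positive cycles. For every non-empty $I\subseteq V$ and every configuration on $I$, some vertex of $I$ receives no satisfied arc from $I$.
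\end{proposition}

\subsection{Boolean networks}

Let $f:\B^V\to\B^V$ be a BN on $G$. For $i\in V$, the configuration $f^i(x)$ is obtained from $x$ by replacing $x_i$ with $f_i(x)$, and $f^{i_1\dots i_\ell}=f^{i_\ell}\circ\dots\circ f^{i_1}$.

\begin{proposition}\label{pro:fire}
If $i$ is unstable in $x$ and is not a source, then $f^i(x)=x+e_i$.
\end{proposition}

\begin{proof}
Since no in-arc of $i$ is satisfied, no two of them are parallel. So $f_i$ is a non-constant and non-decreasing function of the values of these arcs, and in $x$ all these values equal $x_i+1$.
\end{proof}

If $G$ is simple, the \emph{and-net} on $G$ is defined by $f_i(x)=1$ if and only if all the in-arcs of $i$ are true in $x$. The next proposition describes what happens to it when some vertices are frozen.

\begin{proposition}\label{pro:propagation}
Let $f$ be the and-net on a simple signed digraph $G$ without sources, and let $z$ be a configuration on $Z\subseteq V$. There are a set $F\supseteq Z$, an extension of $z$ to $F$ and a word $v=\en{F\setminus Z}$ such that:
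\begin{enumerate}
\item if $x_Z=z_Z$ then $f^v(x)_F=z$, and if $x_F=z$ then $f_i(x)=z_i$ for all $i\in F\setminus Z$;
\item $G\setminus F$ has no sources, and all the arcs from $F$ to $V\setminus F$ are true in $z$;
\item every vertex of $F\setminus Z$ receives an arc from $F$ which is satisfied in $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $F=Z$ and apply the following rules as long as possible. If $i\notin F$ receives a false arc from $F$, add it to $F$ with $z_i=0$. If all the in-arcs of $i\notin F$ come from $F$ and are true, add it with $z_i=1$. Let $v$ list the added vertices in order. The three properties follow directly.
\end{proof}

We call $(F,z,v)$ the \emph{propagation} of the initial configuration. By the second item, when $x_F=z$ the letters outside $F$ act on $x$ as they do in the and-net on $G\setminus F$.

\subsection{Switches}

The \emph{$I$-switch} of $f$ is the equivalent BN $x\mapsto f(x+e_I)+e_I$. The translation by $e_I$ is an isomorphism between the two asynchronous automata. The switch reverses the sign of the arcs with exactly one end in $I$, so it preserves the signs of cycles, and also extendability. It exchanges conjunctions and disjunctions at the vertices of $I$. Hence every and-or-net is equivalent to an and-net, and switching vertices of in-degree one turns an and-net into an and-net.

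%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Locks}

We begin with the extremal networks. Roughly, $2^{n-1}$ configurations must be merged one at a time. Each merge costs four letters, and one more letter is lost whenever the survivors move into a smaller subcube.

\begin{lemma}\label{lem:lock}
For $n\geq2$, the plain lock has $\synch(f)=2^{n+1}+n-6$, and the looped lock has $\synch(f)=2^{n+1}+n-5$.
\end{lemma}

\begin{proof}
Let $f$ be either lock. Write $c=n$ for its center, call the other $m=n-1$ vertices \emph{leaves}, and set $N=2^m$. Let $X_0$ be the set of the $N$ configurations with $x_c=0$. A leaf letter flips its leaf if $x_c=0$, and sets it to $0$ if $x_c=1$.

\medskip
Call a set of configurations \emph{tidy} if its members differ pairwise on the leaves, and a member with $x_c=1$ has all its leaves equal to $1$. A \emph{block} is a possibly empty word over the leaves followed by $c$. Blocks map tidy sets to tidy sets. Given a block, let $T$ be the set of leaves occurring in it an odd number of times, and $P$ the set of those occurring a positive even number of times. Its length is at least $2|P|+|T|+1$.

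\medskip
We follow a tidy set in a moving frame. Let $\pi\in\B^m$ record the parity of the number of occurrences of each leaf letter so far. The \emph{position} of $x$ is $x_{[m]}+\pi$, and the \emph{head} is the position $p=\ONE+\pi$. A block moves the head to $p+e_T$. It moves the configuration with $x_c=1$, if there is one, from $p$ to $p+e_P$, and it changes no other position.

\claim{1}{A word which is constant on $X_0$ has length at least $4N+m-5$.}
Just after the first letter $c$, the image of $X_0$ is tidy and occupies all $N$ positions. A word over the leaves is injective on a tidy set, so we may assume that the rest of the word is a sequence of blocks. Call a block \emph{merging} if it decreases the size of the image. In that case $P\neq\emptyset$, both $p$ and $p+e_P$ are occupied before the block, and the only change in the set of occupied positions is the loss of $p$. So there are $N-1$ merging blocks. A \emph{segment} runs from a merging block up to, and excluding, the next one; the last segment is the last merging block alone.

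Consider the number of coordinates in which the occupied positions are not all equal. It goes from $m$ to $0$ along the segments, and a block lowers it by at most $|P|$. Suppose that a segment lowers it by $k$, where $k$ may be negative. For the last segment we have $k\geq1$, so its length is at least $2k+1\geq k+2$.

Any other segment has length at least $k+4$. Indeed, its first block vacates $p$, and the next merge needs an occupied head, so some block of the segment has $T\neq\emptyset$. The length is thus at least $2\max(k,1)+2$, which suffices unless $k=1$ and the length is $4$. But a segment of length $4$ is a single block with $P=\{i\}$, $T=\{j\}$ and $i\neq j$. After it, both $p+e_i$ and the new head $p+e_j$ are occupied. In each coordinate $p$ agrees with one of them, so $k=0$.

Counting the first letter $c$, the total length is at least $1+m+4(N-2)+2$, as claimed.

\claim{2}{Let $X$ be the set of configurations with $x_c=x_1\land\dots\land x_m$. Some word of length $4N+m-6$ is constant on $X$.}
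The set $X$ is tidy, and blocks containing a leaf letter map it into itself. Let $g_0,\dots,g_{N-1}$ be the reflected Gray code, translated so that $g_{N-1}$ is the initial head. Flipping the $r$th coordinate of $g_k$ amounts to complementing the $r$ lowest binary digits of $k$. So the number of neighbors of $g_k$ among $g_0,\dots,g_{k-1}$ is the number of ones in the binary expansion of $k$.

For $k=N-1,\dots,1$, suppose that the head is $g_k$ and that the occupied positions are $g_0,\dots,g_k$. Write $g_{k-1}=g_k+e_j$. If $k$ is not a power of two, then $g_k$ has another occupied neighbor $g_k+e_i$, and we apply $i,i,j,c$. If $k\geq2$ is a power of two, we apply $j,j,c,j,c$. Either way we reach the same situation for $k-1$. For $k=1$ we finish with $j,j,c$. The total length is $4(N-1)+(m-1)-1$, as claimed.

\bigskip
In the plain lock the letter $c$ maps every configuration into $X$, so $\synch(f)=4N+m-5$ by (1) and (2). In the looped lock the word $1,c$ maps every configuration into $X$, while the image of $\B^n$ under any single letter contains $X_0$. So $\synch(f)=4N+m-4$.
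\end{proof}

\subsection{Flipping a vertex}

A \emph{firing sequence} from $x$ is a sequence of vertices $i_1,i_2,\dots$ in which each $i_t$ is unstable in $x+e_{i_1}+\dots+e_{i_{t-1}}$. Without positive cycles, every finite firing sequence can be extended, by Proposition~\ref{pro:sat}. Without sources, every BN on the digraph follows these flips when it reads the sequence, by Proposition~\ref{pro:fire}.

\begin{lemma}\label{lem:firing}
Let $H$ be extendable with $h$ vertices, $i$ a vertex of $H$, and $x$ a configuration. There is an infinite firing sequence from $x$ in which at most $\binom h2$ letters precede the first occurrence of $i$, and at most $\binom h2+h$ letters precede the second. If $H$ is strong, every infinite firing sequence from $x$ has this property.
\end{lemma}

\begin{proof}
Let $G\supseteq H$ be strong without positive cycles, with $G=H$ if $H$ is strong. Fix a spanning out-tree of $G$ rooted at $i$. Extend $x$ to $G$ so that the tree arcs entering vertices outside $H$ are satisfied, and take any infinite firing sequence of $G$ from this extension.

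Let $N_k$ be the number of occurrences of a vertex $k$ in a given prefix, and consider a tree arc from $j$ to $k$. Each firing of $k$ turns this arc from unsatisfied to satisfied, and only a firing of $j$ can turn it back. Hence $N_k\leq N_j+1$, and $N_k\leq N_j$ if $k$ is not in $H$. It follows that $N_k\leq N_i+\delta(k)$, where $\delta(k)$ counts the vertices of $H$ other than $i$ on the tree path from $i$ to $k$. Listing the vertices of $H$ by increasing depth shows that their values of $\delta$ sum to at most $\binom h2$. So $i$ occurs infinitely often, and the prefix has at most $\binom h2+hN_i$ letters in $H$.

Finally, delete the letters outside $H$. A vertex of $H$ which is unstable in $G$ is unstable in $H$, so the result is a firing sequence of $H$.
\end{proof}

In particular, in a BN on an extendable signed digraph with $h$ vertices and no sources, any vertex can be put in any state, from any given configuration, with at most $\binom h2+1$ letters.

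\begin{proof}[\bf Proof of Theorem~\ref{thm:flip}]
The first item has just been proved. For the second, follow a firing sequence from a configuration of the attractor until a configuration repeats. The part between the two visits runs through distinct configurations of the attractor, and repeating it forever gives an infinite firing sequence. By Lemma~\ref{lem:firing}, this part contains every vertex. Since it returns to its starting point, it contains every vertex at least twice.
\end{proof}

\subsection{Synchronizing two configurations}

In this subsection, $H$ is an extendable signed digraph with $h$ vertices and no sources, and $f$ is the and-net on $H$. We follow the plan of \cite[Sections 3.4 and 3.5]{ARS23}: put a vertex without positive out-arcs in state $0$ in both configurations, deal with the initial cycles that its deletion creates, and delete it. When words are applied successively to two configurations, $x$ and $y$ denote their current images.

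\begin{lemma}\label{lem:vertex}
Let $j$ have in-degree at least two. For all configurations $x,y$, there is a word $w$ of length at most $h^2+2$ with $f^w(x)_j=f^w(y)_j=0$.
\end{lemma}

\begin{proof}
Take the firing sequence from $x$ given by Lemma~\ref{lem:firing} for $j$. Just before one of the first two occurrences of $j$, this vertex is unstable and in state $1$. So at most $\binom h2+h$ letters make all the in-arcs of $j$ false in $x$. If one of them is now false in $y$, we finish with the letter $j$.

Otherwise, take the firing sequence from $y$ given by Lemma~\ref{lem:firing} for some in-neighbor of $j$. Apply it up to and including its first letter $k$ that is an in-neighbor of $j$, which takes at most $\binom h2+1$ letters. The arc from $k$ to $j$ is now false in $y$, and the other in-arcs of $j$ are still false in $x$. We finish with the letter $j$.
\end{proof}

\begin{lemma}\label{lem:pair}
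If $x$ and $y$ agree on all the initial cycles of $H$, then $f^w(x)=f^w(y)$ for some word $w$ of length at most $2h^3$.
\end{lemma}

\begin{proof}
We use induction on $h$. Let $I$ be the set of vertices on initial cycles. Every letter preserves agreement on $I$. If $I$ contains all the vertices then $x=y$, so assume it does not; then $h\geq2$.

The vertices of in-degree one outside $I$ induce an acyclic subgraph. Switching them where needed, in a topological order, we may assume that their in-arcs are positive. No arc enters $I$ from outside and $H$ has no positive cycles, so some vertex $i\notin I$ has no positive out-arc. Its out-neighbors have in-degree at least two, so $H\setminus i$ has no sources.

\claim{1}{With at most $\binom h2+h^2+h+1$ letters, we can ensure that $f_i(x)=f_i(y)=0$ and that $x_i=1$ or $y_i=1$.}
First obtain $x_i=1$, with at most $\binom h2+1$ letters. Next, walk backwards from $i$ until a vertex $j$ is met that lies in $I$ or has in-degree at least two; possibly $j=i$. At most $h^2+2$ letters give $x_j=y_j=0$, by Lemma~\ref{lem:firing} if $j\in I$ and by Lemma~\ref{lem:vertex} otherwise. Updating in order the other vertices of the path from $j$ to $i$ then gives $x_i=y_i=0$, with at most $h-1$ letters. Stop just before the first letter of this second stage that produces $x_i=y_i=0$. That letter is $i$, so (1) holds.

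\bigskip
By symmetry, assume $x_i=1$. An initial cycle of $H\setminus i$ is \emph{new} if it is not initial in $H$. On each new cycle choose a \emph{marked} vertex, taking an in-neighbor of $i$ if the cycle contains one.

\claim{2}{With at most $2(h-1)$ letters, we can make $x$ and $y$ agree on all the marked vertices, still with $f_i(x)=f_i(y)=0$.}
The arcs entering a new cycle from outside all come from $i$, so the new cycles can be treated independently. Let $C$ be one of them, with marked vertex $t$. Let $u$ list the vertices of $C$ in cyclic order, starting with an out-neighbor of $i$.

When $i$ is in state $1$, its out-arcs are false. Then $u$ sets the out-neighbors of $i$ on $C$ to $0$, and the other vertices follow their predecessors. So $u$ and $uu$ both put $C$ in one fixed configuration $\zeta$. When $i$ is in state $0$, $C$ behaves as an isolated negative cycle. After $u$, its only unsatisfied arc enters the first letter of $u$, so a second pass flips every vertex of $C$. Hence, whatever $y_i$ is, one of $u$ and $uu$ gives $x_t=y_t=\zeta_t$.

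With $i$ in state $1$ and $C$ in state $\zeta$, every vertex of $C$ receives a satisfied arc from $C$ or from $i$. By Proposition~\ref{pro:sat}, an arc from $t$ to $i$ is then unsatisfied, that is, false. So once all the new cycles are treated, either no in-neighbor of $i$ has been updated, or some in-arc of $i$ is false in both $x$ and $y$. This gives (2).

\bigskip
Now apply the letter $i$. Then $x_i=y_i=0$, so the other letters act as in the and-net on $H\setminus i$. On each new cycle, update the unmarked vertices in order, starting after the marked one. Then $x$ and $y$ agree on all the initial cycles of $H\setminus i$. We have used at most
\[
\tbinom h2+h^2+4h-1\leq 2h^3-2(h-1)^3
\]
letters, and the induction hypothesis for $H\setminus i$ completes the proof.
\end{proof}

Merging pairs one after the other, as in \cite{C64}, gives the form that we will use.

\begin{lemma}\label{lem:compress}
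Let $X$ be a non-empty set of configurations which agree on all but at most $\nu$ of the initial cycles of $H$. There is a word $w$ of length at most $2h^3|X|$ with $|f^w(X)|\leq2^\nu$.
\end{lemma}

\begin{proof}
On each exceptional cycle, update all the vertices but one, in order. This takes at most $h$ letters. From then on, the image of $X$ has at most $2^\nu$ restrictions to the union of the initial cycles. As long as it has more than $2^\nu$ members, two of them can be merged by Lemma~\ref{lem:pair}.
\end{proof}

A strong signed digraph with at least one arc that is not a cycle has no sources and no initial cycles. So Lemma~\ref{lem:compress}, with $\nu=0$, proves the first item of Theorem~\ref{thm:main} (a single vertex without arcs being trivial).

\subsection{Global synchronization}

The second item of Theorem~\ref{thm:main} follows, after a switch, from Lemma~\ref{lem:lock} and the next lemma.

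\begin{lemma}\label{lem:gap}
Let $f$ be the and-net on a strong $n$-vertex signed digraph $G$ which has no positive cycles and is not a cycle. Unless $f$ is a lock up to the names of its vertices,
\[
\synch(f)\leq\Big(\frac{29}{16}+o(1)\Big)2^n,
\]
where $o(1)$ depends on $n$ only.
\end{lemma}

Here is the idea. A conjunction of many literals is almost always $0$. We freeze such vertices at $0$ and propagate. Unless a short word already has a very small image, what remains consists of isolated or initial loops together with $O(\log n)$ other vertices. Each frozen vertex halves the number of configurations to be merged, while the number of letters needed to reset a loop in one given configuration is only quadratic in the number of vertices that are not such loops. A Gray code brings the configurations, one after the other, to the position where this reset works. The exponential gain beats the quadratic loss, except for the locks.

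\begin{proof}
Let $V$ be the vertex set of $G$, let $n$ be large, and set
\[
\lambda=\lceil4\log_2n\rceil,\qquad s=2^{n-\lambda}.
\]
Call a word \emph{good} if its image has at most $3s$ elements. By Lemma~\ref{lem:compress}, a good word can be completed to a synchronizing word with $6n^3s=o(2^n)$ letters. So it suffices to find a good word of length at most $(\frac{29}{16}+o(1))2^n$.

\bigskip
\noindent{\bf Step 1: reduction to a small core.}

\claim{1}{We may assume that there are disjoint non-empty sets $B,Z\subseteq V$ such that every non-loop arc starting in $B$ ends in $Z$, every vertex of $Z$ has at least $\sqrt n$ in-neighbors in $B$, and one of the following holds:
\begin{itemize}
\item {\em uniform case:} each $c\in Z$ receives an arc from every vertex of $B$, with a sign depending only on $c$;
\item {\em wide case:} $|Z|>\frac14\log_2n$.
\end{itemize}}
Suppose that $G$ has $3\lambda$ vertex-disjoint non-loop arcs. After their heads are updated, none of these arcs is false with its head in state $1$. The image has then at most $(3/4)^{3\lambda}2^n\leq s$ elements, and we are done. So we may assume that a set $K$ of fewer than $6\lambda$ vertices meets every non-loop arc.

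Start with $B=V\setminus K$. While some $c\in K$ has at least one but fewer than $\sqrt n$ in-neighbors in $B$, remove them from $B$. This happens at most once for each $c$, so in the end $|B|\geq n/2$. Let $Z$ be the set of vertices of $K$ with an in-neighbor in $B$; it is non-empty as $G$ is strong. If $|Z|\leq\frac14\log_2n$, then at least $3^{-|Z|}n/2\geq\sqrt n$ vertices of $B$ have the same signed out-neighborhood in $Z$. Replacing $B$ by these vertices, and $Z$ by this neighborhood, gives the uniform case.

\bigskip
We fix one case that holds. Let $(F,z,v)$ be the propagation of the configuration $\ZERO$ on $Z$. A configuration $x$ is \emph{clean} if $x_F=z$. Let $u_0=\en Z,v$. Then $f^{u_0}(x)$ is clean, unless all the arcs from $B$ to some $c\in Z$ are true in $x$. Since $n2^{n-\sqrt n}\leq s$, we obtain:

\claim{2}{The image of $u_0$ has at most $s$ elements that are not clean.}
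Let $L$ be the set of vertices forming initial cycles of length one in $G\setminus F$. Let $M=V\setminus(F\cup L)$, and let $\nu\leq|M|/2$ be the number of the other initial cycles of $G\setminus F$.

\claim{3}{We may assume that $|F|<\lambda$ and $|M|<4\lambda$.}
If $|F|\geq\lambda$, then $u_0$ is good. Otherwise choose $B_0\subseteq B\setminus F$ of size $\lambda$. Deleting $B_0$ from $G\setminus F$ changes no in-degree of a remaining vertex. So $G\setminus(F\cup B_0)$ has no sources and at most $|L|+|M|/2$ initial cycles. Lemma~\ref{lem:compress}, applied to this subgraph, gives a word of length at most $2n^3s=o(2^n)$ that maps the clean configurations onto at most $2^{\lambda+|L|+|M|/2}\leq 2^{n+\lambda-|M|/2}$ configurations. If $|M|\geq4\lambda$, then $u_0$ followed by this word is good. So (3) holds.

\bigskip
Set $m=|F|+|M|<5\lambda$. If $m=1$, then $F=Z=\{c\}$ and $L=V\setminus\{c\}$. As $G$ is strong, every vertex of $L$ has an arc from $c$ and an arc to $c$. The former is true when $x_c=0$, so it is negative, and thus the latter is positive. Hence $f$ is a lock. We therefore have $m\geq2$.

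\bigskip
\noindent{\bf Step 2: blocking the loops.}

\medskip
The in-arcs of a vertex $a\in L$ are its negative loop and at least one arc from $F$. An arc from $d\in F$ to $a$ is true exactly when $x_d=z_d$. Say that $a$ is \emph{blocked} in $x$ if one of these arcs from $F$ is false. The following facts will be used without further mention:
\begin{itemize}
\item the letter $a$ flips $x_a$ if $x$ is clean, and also if $x_a=1$;
\item the word $a,a$ leaves $a$ in state $0$ if $a$ is blocked in $x$, and also if $x_a=0$.
\end{itemize}

\claim{4}{There are distinct $a_1,\dots,a_\lambda\in L$ and integers $j_1,\dots,j_\lambda$ taking at most $|F|$ values, with $j_1=0$ and $j_t\in\{j_{t-1},t-1\}$ for $t\geq2$, such that the following holds. If $x$ equals $1$ on $L\setminus\{a_1,\dots,a_{j_t}\}$, then some word over $F\cup M\cup\{a_1,\dots,a_{j_t}\}$, of length at most
\[
\gamma_t=\tbinom{m+j_t}{2}+1,
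\]
sends $x$ to a configuration in which $a_t$ is blocked.}
Suppose that $a_1,\dots,a_j$ have been chosen, with $0\leq j<\lambda$, and let $L'=L\setminus\{a_1,\dots,a_j\}$. Let $(F',z',v')$ be the propagation of the configuration $\ONE$ on $L'$. By Proposition~\ref{pro:sat}, some $a\in F'$ receives no arc from $F'$ that is satisfied in $z'$. By Proposition~\ref{pro:propagation} we have $a\in L'$, so all the arcs from $F'$ to $a$ are false in $z'$. Let $d\in F$ be an in-neighbor of $a$.

Let $x$ equal $1$ on $L'$, and apply $v'$. If $d\in F'$, then $d$ is now in state $z'_d\neq z_d$, and $|v'|\leq m+j\leq\binom{m+j}2+1$. Otherwise, let $h\geq1$ be the number of vertices of $G\setminus F'$. By Lemma~\ref{lem:firing} in this subgraph, at most $\binom h2+1$ further letters put $d$ in state $z_d+1$. The total length is at most $(m+j-h)+\binom h2+1\leq\binom{m+j}2+1$. In both cases, no letter of $L'$ is used and all the out-neighbors of $d$ in $L'$ are blocked.

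Append all these out-neighbors to the list, with $j_t=j$ for each of them, and repeat until $\lambda$ vertices are listed. No $d\in F$ is used twice, so (4) follows.

\bigskip
Set $A=\{a_1,\dots,a_\lambda\}$ and $\gamma=\sum_{t=1}^\lambda2^{-t}\gamma_t$. Since $j_t\leq t-1$,
\[\tag{5}
\gamma\leq\sum_{j\geq0}2^{-j-1}\Big(\tbinom m2+mj+\tbinom j2+1\Big)=\tbinom{m+1}2+2 .
\]

\bigskip
\noindent{\bf Step 3: compressing one cell.}

\medskip
Let $B'=(B\cap L)\setminus A$. Every vertex of $Z$ has at least $\sqrt n-6\lambda\geq\frac23\sqrt n$ in-neighbors in $B'$. Let $Z^+$ be the set of those with at least $\frac13\sqrt n$ positive in-neighbors in $B'$. Each vertex of $Z^-=Z\setminus Z^+$ has at least $\frac13\sqrt n$ negative in-neighbors in $B'$. A \emph{brake} is a non-empty subset of $B'$, of size at most $\lambda$, that contains a positive in-neighbor of every vertex of $Z^+$. Let $u=\en{Z^+},v$. If $x$ vanishes on a brake, then $f_c(x)=0$ for all $c\in Z^+$. With Proposition~\ref{pro:propagation}, this gives:

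\claim{6}{Suppose that $x$ vanishes on $Z^-$ and on some brake. Then $f^u(x)$ is clean. If $x$ is clean, then so is $f^i(x)$ for every $i\notin Z^-$.}
No word of this step contains a letter of $Z^-$, and we always start from clean configurations. So all the configurations met in this step vanish on $Z^-$.

\medskip
Set $b=6\lambda$ and choose disjoint brakes $S_1,\dots,S_b,R$. This can be done greedily, since $|Z|<\lambda$ and $(b+1)\lambda<\frac13\sqrt n$. In the uniform case we take $|S_1|=\dots=|S_b|=1$ and $|R|=\lambda$. Let
\[
Q=L\setminus(A\cup S_1\cup\dots\cup S_b).
\]
Then $R\subseteq Q$, and every vertex of $Z^-$ has a negative in-neighbor in $Q$.

\medskip
For $0\leq t\leq\lambda$, let $\cC_t$ be the set of clean configurations that are constant on each $S_k$ and equal to $1$ on $Q\cup\{a_{t+1},\dots,a_\lambda\}$. The \emph{address} of a configuration constant on each $S_k$ is the vector of these $b$ constants. We call $\cC_\lambda$ the \emph{base cell}. Finally, set $\beta=1$ in the uniform case and $\beta=2\lambda$ in the wide case.

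\claim{7}{For every brake $R'\subseteq R$ there are words $w_0,\dots,w_\lambda$ such that:
\begin{itemize}
\item[{\em (a)}] $w_t$ maps $\cC_\lambda$ into itself, and on $\cC_\lambda$ it preserves the states of $a_{t+1},\dots,a_\lambda$;
\item[{\em (b)}] $f^{w_t}(\cC_t)$ is a subset of $\cC_0$ with at most $2^\nu$ elements of each address;
\item[{\em (c)}] in the uniform case, if $x$ is clean and $(x+e_{R'})_R\neq\ONE$, then $f^{w_t}(x)$ is clean and agrees with $x$ on $Q$;
\item[{\em (d)}] $|w_\lambda|\leq2^{\lambda+b}\big(2^\nu(\gamma+2)+\beta+o(1)\big)$.
\end{itemize}}
{\em The word $w_0$.} If $M=\emptyset$, take the empty word. Otherwise, let $H=G\setminus(F\cup(B\cap L))$, whose vertices have the same in-degrees as in $G\setminus F$. Apply Lemma~\ref{lem:compress} to the $2^{|M|}$ configurations of $H$ that equal $1$ on $L\setminus B$. To the resulting word, append each letter of $L$ that occurs in it an odd number of times. On clean configurations, the word $w_0$ so obtained preserves the states of $F\cup L$. So it satisfies (a), (b) and (c), and $|w_0|\leq2n^32^{|M|}+n\leq2^{5\lambda}$.

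\medskip\noindent
{\em The sweep.} Suppose that $w_{t-1}$ is given, and let $Y=f^{w_{t-1}}(\cC_{t-1})\subseteq\cC_0$. Let $p_1=\ONE,p_2,\dots,p_{2^b}$ be a Gray code listing all addresses. We build a word $\sigma_t$ in $2^b$ rounds. Round $r$ has two parts.
\begin{itemize}
\item Take in turn the at most $2^\nu$ elements of $Y$ with address $p_r$. If the current image $y$ of such an element has $y_{a_t}=1$, append the word given by (4) that blocks $a_t$ from $y$, with its letters in $Z^-$ deleted, and then append $a_t,a_t$.
\item If $r<2^b$, append $\en{S_k}$, where $p_{r+1}=p_r+e_k$. In the wide case, append $u$ as well.
\end{itemize}
The word $\sigma_t$ has no letter in $Q\cup\{a_{j_t+1},\dots,a_\lambda\}$ other than $a_t$, which occurs only in pairs $a_t,a_t$.

We check that (4) applies. Take an element of $Y$ with address $p_r$. By induction on $r'<r$, in round $r'$ its image starts with the address $p_r+p_{r'}+\ONE\neq\ONE$, and so vanishes on a brake. By (6) it is still clean when $\en{S_k}$ is read, so $S_k$ is flipped. Hence in round $r$ its image $y$ has address $\ONE$. If $y_{a_t}=1$, then $y$ equals $1$ on $L\setminus\{a_1,\dots,a_{j_t}\}$, as (4) requires. The deleted letters would have had no effect on $y$, because each vertex of $Z^-$ is in state $0$ and has a negative in-neighbor in $Q$ in state $1$. We conclude that $\sigma_t$ leaves $a_t$ in state $0$, both from every element of $Y$ and from every configuration with $x_{a_t}=0$.

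Moreover, the image under $\sigma_t$ of any element of $\cC_\lambda$ is constant on each $S_k$. This is trivial in the uniform case. In the wide case we show that, at the start of each round, the image has an address and is clean unless this address is $\ONE$. If this holds at the start of a round, then by (6) it still holds when $\en{S_k}$ is read. So all of $S_k$ is flipped. If the new address is not $\ONE$, then $u$ makes the configuration clean, again by (6).

\medskip\noindent
{\em The word $w_t$.} Let
\[
\tau_t=\sigma_t,\en{R'},u,\en{R'}\qquad\text{and}\qquad w_t=w_{t-1},\tau_t,a_t,w_{t-1}.
\]
If $x_R=\ONE$, then the word $\en{R'},u,\en{R'}$ sets $R'$ to $0$, makes the configuration clean by (6), and sets $R'$ back to $1$. Hence $\tau_t$ maps $\cC_\lambda$ into itself without changing $a_{t+1},\dots,a_\lambda$, which gives (a).

By (a) for $t-1$, every element of $f^{w_{t-1}}(\cC_t)$ lies in $Y$ or has $a_t$ in state $0$. After $\tau_t$ it is clean with $a_t$ in state $0$, and the letter $a_t$ sends it into $\cC_{t-1}$. So (b) follows from (b) for $t-1$.

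For (c), it is enough to show that $\tau_t$ has the same property. If $x_R=\ONE$, this has just been seen. Otherwise, both $x$ and $x+e_{R'}$ vanish at some vertex of $R$, and such a vertex forms a brake in the uniform case. By (6) the configuration is clean throughout $\tau_t$, and $R'$ is flipped twice.

Finally, $|w_t|\leq2|w_{t-1}|+2^b(2^\nu(\gamma_t+2)+\beta)+3\lambda+1$. Therefore
\[
|w_\lambda|\leq2^\lambda(2^{5\lambda}+3\lambda+1)+2^{\lambda+b}\big(2^\nu(\gamma+2)+\beta\big),
\]
and (d) holds because $b=6\lambda$.

\bigskip
\noindent{\bf Step 4: compressing all the cells.}

\medskip
A \emph{cell} is a set $\cC_\lambda+e_T$ with $T\subseteq L$. The word $\en T$ translates the clean configurations by $e_T$, so it maps this cell onto the base cell. The cells are parallel affine subspaces that partition the clean configurations, and their number is $N=2^{n-m-\lambda-b}$. By (7b), $w_\lambda$ maps the base cell onto at most $2^{\nu+b}\leq s/N$ configurations.

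\bigskip\noindent
{\em The wide case.} Take $R'=R$. While one cell is compressed the others may be mixed, so we proceed greedily. Let $X$ be the current image, initially $\B^V$, and let $X'=f^{u_0}(X)$. By (2), some cell contains at least $(|X'|-s)/N$ elements of $X'$. Translate it to the base cell and apply $w_\lambda$. The new image $X''$ has at most $|X'|-(|X'|-2s)/N$ elements, so
\[
|X''|-2s\leq(1-1/N)(|X|-2s).
\]
After $\lambda N$ repetitions, the image has at most $2s+e^{-\lambda}2^n\leq3s$ elements. By (5) and (7d), this good word has length at most
\[
\lambda N(|w_\lambda|+2n)=O(\lambda^3)\,2^{n-m+\nu}\leq O(\lambda^3)\,2^{n-|F|}.
\]
This is $o(2^n)$, because $|F|\geq|Z|>\frac14\log_2n$.

\bigskip\noindent
{\em The uniform case.} Here the cells are the sets $\cC_\lambda+e_T$ with $T\subseteq Q$, and the cell of a clean configuration $x$ is determined by $x_Q$. Let $X$ be the set of clean configurations with $x_R\neq\ONE$. By (2), and since $|R|=\lambda$, the image of $u_0$ has at most $2s$ elements outside $X$.

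For each $T\subseteq Q$ that meets $R$, consider the word $\en T,w_\lambda,\en T$, where $w_\lambda$ is built with $R'=T\cap R$. For $x\in X$ we have $(x+e_T+e_{R'})_R=x_R\neq\ONE$. So by (7c) this word maps every cell contained in $X$ into itself. It maps the cell $\cC_\lambda+e_T$ onto at most $s/N$ configurations. Hence $u_0$ followed by all these words is good. By (7d), its length is at most
\[
n+N(|w_\lambda|+2n)\leq(\kappa+o(1))2^n,\qquad\text{where}\quad\kappa=2^{-m}\big(2^\nu(\gamma+2)+1\big).
\]
It remains to check that $\kappa\leq\frac{29}{16}$. Recall that $m\geq2$ and $\nu\leq(m-|F|)/2$.
\begin{itemize}
\item If $|F|=1$, then all the $j_t$ are $0$, so $\gamma\leq\binom m2+1$ and
\[
\kappa\leq2^{-m}\Big(2^{\lfloor(m-1)/2\rfloor}\big(\tbinom m2+3\big)+1\Big).
\]
For $m=2,3,4,5$ this equals $\frac54,\frac{13}8,\frac{19}{16},\frac{53}{32}$. For $m\geq4$ it does not increase from $m$ to $m+2$, since $\binom{m+2}2+3\leq2(\binom m2+3)$.
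\item If $|F|=m=2$, then $\nu=0$, and for some $j\geq1$ we have $j_t=0$ for $t\leq j$ and $j_t=j$ for $t>j$. So $\gamma\leq2+2^{-j}(2j+\binom j2)\leq\frac{13}4$, and $\kappa\leq\frac{25}{16}$.
\item If $|F|\geq2$ and $m\geq3$, then by (5)
\[
\kappa\leq2^{-m}\Big(2^{\lfloor m/2\rfloor-1}\big(\tbinom{m+1}2+4\big)+1\Big).
\]
For $m=3,4$ this equals $\frac{11}8,\frac{29}{16}$. For $m\geq3$ it does not increase from $m$ to $m+2$, since $\binom{m+3}2+4\leq2(\binom{m+1}2+4)$.\qedhere
\end{itemize}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We synchronize the network piece by piece, using the part already synchronized as a controllable input for the next piece.

\begin{lemma}\label{lem:general}
Let $c\geq1$ be such that $\synch(h)\leq c2^k$ for every $k\leq n$ and every and-net $h$ with $k$ components that satisfies the hypotheses of Theorem~\ref{thm:main}. If $f$ is a synchronizing and-net on an $n$-vertex signed digraph $G$ without positive cycles, then $\synch(f)\leq2(c+1)2^n$.
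\end{lemma}

\begin{proof}
Let $V$ be the vertex set of $G$, let $J\subseteq V$ and $A\subseteq\B^J$. Call $(J,A)$ \emph{autonomous} if, whenever $x_J\in A$ and $i\in J$, the restriction $f^i(x)_J$ lies in $A$ and depends only on $x_J$. The letters of $J$ then define a digraph on $A$.

We maintain an autonomous pair $(J,A)$ whose digraph is strong, and a word after which all configurations have the same restriction to $J$, lying in $A$. Initially $J$ and the word are empty. The common restriction can be moved to any element of $A$ with fewer than $2^{|J|}$ letters of $J$.

Suppose that $J\neq V$. For $i\notin J$, let $g_i:A\to\B$ be the conjunction of the values of the arcs from $J$ to $i$.

\claim{1}{There is a non-empty $K\subseteq V\setminus J$ such that $(J\cup K,A\times\B^K)$ is autonomous, and at most $c2^{|J|+|K|}$ further letters make all configurations agree on $J\cup K$.}
If some $g_i$ is identically $0$, take $K=\{i\}$ and the letter $i$. Otherwise, let $K$ be the vertex set of a strong component of $G\setminus J$ that no arc of $G\setminus J$ enters from outside. Autonomy is clear. Let $h$ be the and-net on $G[K]$. A letter $i$ of $h$ can be simulated by at most $2^{|J|}$ letters: move to an element of $A$ where $g_i=1$, and apply $i$. If $G[K]$ is not a cycle, simulate a shortest synchronizing word for $h$.

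Suppose that $G[K]$ is a cycle. If $g_i$ were identically $1$ for all $i\in K$, then two configurations with the same restriction in $A$ and opposite restrictions to $K$ would keep these properties under every letter. This is impossible, as $f$ is synchronizing. So we can move to an element of $A$ where $g_i=0$ for some $i\in K$, and apply $i$. We then simulate the other letters of the cycle in order. This takes at most $|K|2^{|J|}$ letters, and (1) follows.

\bigskip
With fewer than $2^{|J|+|K|}$ more letters, the common restriction to $J\cup K$ enters a terminal strong component $A'$ of the digraph on $A\times\B^K$. We continue with $(J\cup K,A')$, until $J=V$. The successive sets $J$ have distinct sizes, so the total length is at most $(c+1)(2+4+\dots+2^n)$.
\end{proof}

By the first item of Theorem~\ref{thm:main} we can take $c=2n^3$, and by both items together we can take for $c$ an absolute constant. Since every and-or-net is equivalent to an and-net, and $(4n^3+2)2^n\leq(2^n-1)^2$ for $n\geq14$, Theorem~\ref{thm:general} follows.

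%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec:conclu}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The value $2^{n+1}+n-5$ is attained for every $n\geq2$, but we have proved it to be the maximum only for large $n$, and we have not tried to optimize the threshold. We do not know whether it is the maximum for all $n\geq2$. Without strong connectivity, Theorem~\ref{thm:general} is optimal up to the constant $C$, by Lemma~\ref{lem:lock}, and it is natural to ask whether the looped lock is still extremal.

\medskip
The problem, raised in \cite{ARS23}, of proving \v{C}ern\'y's conjecture for all BNs without positive cycles remains open. Lemma~\ref{lem:firing} applies to arbitrary BNs, but from Lemma~\ref{lem:vertex} onwards we rely on the fact that a single false arc determines a conjunction. We know of no family of synchronizing BNs without positive cycles for which $\synch(f)/2^n$ is unbounded.

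\begin{thebibliography}{9}

\bibitem{AGRS20}
J.~Aracena, M.~Gadouleau, A.~Richard and L.~Salinas.
Fixing monotone Boolean networks asynchronously.
\emph{Information and Computation}, 274:104540, 2020.

\bibitem{ARS23}
J.~Aracena, A.~Richard and L.~Salinas.
Synchronizing Boolean networks asynchronously.
arXiv:2203.05298, 2022. Numbering refers to the version revised in March 2023.

\bibitem{C64}
J.~\v{C}ern\'y.
Pozn\'amka k homog\'ennym experimentom s kone\v{c}n\'ymi automatmi.
\emph{Matematicko-fyzik\'alny \v{C}asopis}, 14(3):208--216, 1964.

\bibitem{CHEP71}
F.~Commoner, A.~W. Holt, S.~Even and A.~Pnueli.
Marked directed graphs.
\emph{Journal of Computer and System Sciences}, 5(5):511--523, 1971.

\bibitem{M56}
E.~F. Moore.
Gedanken-experiments on sequential machines.
In \emph{Automata Studies}, pages 129--153. Princeton University Press, 1956.

\bibitem{RMCT03}
\'E.~Remy, B.~Moss\'e, C.~Chaouiya and D.~Thieffry.
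A description of dynamical graphs associated to elementary regulatory circuits.
\emph{Bioinformatics}, 19(Suppl.~2):ii172--ii178, 2003.

\bibitem{RC07}
A.~Richard and J.-P. Comet.
Necessary conditions for multistationarity in discrete dynamical systems.
\emph{Discrete Applied Mathematics}, 155(18):2403--2413, 2007.

\bibitem{T88}
G.~Tardos.
Polynomial bound for a chip firing game on graphs.
\emph{SIAM Journal on Discrete Mathematics}, 1(3):397--398, 1988.

\bibitem{V25}
M.~V. Volkov.
List of results on the \v{C}ern\'y conjecture and reset thresholds for synchronizing automata.
arXiv:2508.15655, 2025.

\end{thebibliography}

\end{document}
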